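# A Markov theorem for Thompson's groups $F$ and $F_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones associated a link to each element of the Thompson groups $F$ and $F_3$, and proved that every link arises. He asked for a Markov theorem: a set of simple moves connecting any two elements with the same link. We give such a theorem for both groups. For $F$ the moves are seven substitutions involving at most six leaves each (with their mirror images), an exchange move, a stabilization, and a move at the root. One more substitution suffices for $F_3$. We also prove that the exchange move cannot be replaced by finitely many tangle-preserving substitutions.

## 1. Introduction

### Previous results

Let $L(g)$ be the unoriented link that Jones builds from the reduced tree diagram of $g\in F$ or $g\in F_3$. Every link is of this form [J1, J2], in analogy with Alexander's theorem for braids. The first problem in Jones's list [J2, §7] asks for the analogue of Markov's theorem for these two groups:

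> "It is easy enough to get moves on group elements that preserve the link, but proving sufficiency of these moves has not yet been achieved."

The closest results are the following.

- Raghavan and Sweeney [RS] used link-preserving moves to determine which regular isotopy classes occur.
- Bao and Sheng [BS] showed that each link arises from infinitely many conjugacy classes of $F$.
- Terron [Te] considered the *pointed link* $L_*(g)$, which is $L(g)$ with the component through the roots marked. She proved that $F_3$ yields all pointed links, and proposed candidate Markov moves coming from connected sums.

None of these gives a sufficient set of moves. The problem is stated as open in [Te], and is recalled and extended to the group $V$ in [CLM].

### Codes

The *code* of a binary tree diagram $(T_+,T_-)$ with $n$ leaves is the word
$$v\,a^{i_1}b^{j_1}\;v\,a^{i_2}b^{j_2}\cdots v\,a^{i_n}b^{j_n},$$
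where $i_k$ (respectively $j_k$) counts the carets of $T_+$ (respectively $T_-$) whose rightmost descendant leaf is the $k$-th leaf. Thus the code interleaves the reverse Polish notations of the two trees. We always allow $ab\leftrightarrow ba$, which does not change the diagram.

A word is a code exactly when $\#v-\#a$ and $\#v-\#b$ are positive on all nonempty prefixes and equal to $1$ on the whole word. Codes of ternary diagrams are defined in the same way, with a letter $u$ for each leaf and with $\#u-2\#a$ and $\#u-2\#b$ as the two counts.

A word in $v,a,b$ is called *binary*. It is *$a$-balanced* if $\#v-\#a$ is nonnegative on all prefixes and zero on the whole word. We define *$b$-balanced* likewise. The *mirror* $\bar w$ of a word $w$ is obtained by interchanging $a$ and $b$. We abbreviate
$$e=vab,\qquad s=vae,\qquad \bar s=vbe,\qquad \sigma=\bar sa,\qquad \bar\sigma=sb,$$
$$p=a\bar\sigma,\qquad \bar p=b\sigma,\qquad t=sp,\qquad \bar t=\bar s\bar p .$$

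### The moves

| | Substitution | Written out |
|---|---|---|
| M1 | $\bar\sigma e\leftrightarrow e$ | $va\,vabb\,vab\leftrightarrow vab$ |
| M2 | $\bar\sigma\sigma\leftrightarrow\emptyset$ | $va\,vabb\,vb\,vaab\leftrightarrow\emptyset$ |
| M3 | $vp\bar s\leftrightarrow v$ | $va\,va\,vabb\,vb\,vab\leftrightarrow v$ |
| M4 | $ep\bar s\leftrightarrow e$ | $vaab\,va\,vabb\,vb\,vab\leftrightarrow vab$ |
| M5 | $vp\,a\leftrightarrow a\,vp$ | $va\,va\,vaabb\leftrightarrow a\,va\,va\,vabb$ |
| M6 | $vv\,a\bar s\,bs\leftrightarrow vv$ | $v\,va\,vb\,vabb\,va\,vab\leftrightarrow vv$ |
| M7 | $\bar\sigma\,vb\,sa\leftrightarrow vb\,vaa$ | $va\,vabb\,vb\,va\,vaab\leftrightarrow vb\,vaa$ |

Each of M1–M7 includes its mirror. There are three further moves.

**(E) Exchange.** For $U$ a $b$-balanced word and $W$ an $a$-balanced word,
$$e\,(aU\bar s)(bWs)\leftrightarrow e\,(bWs)(aU\bar s).$$

**(S) Stabilization.** For a whole code $c$, the move is $c\leftrightarrow vva\,c\,abb$. It grafts the diagram onto the last leaf of the generator $x_0$.

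**(R) Root move.** At the end of a code, $ea\leftrightarrow sa\,eb$.

The moves M1–M7 and (E) may be applied to any subword not containing the first letter, provided the result is a code.

**Theorem 1.** *Let $g,h\in F$.*

1. *The links $L(g)$ and $L(h)$ are isotopic if and only if there is a sequence $g=g_0,\dots,g_k=h$ in $F$ in which the reduced codes of consecutive terms differ by one of M1–M7, (E), (S), (R).*
2. *The pointed links $L_*(g)$ and $L_*(h)$ are isotopic if and only if there is such a sequence without (R). In particular, (R) is not needed for knots.*

Split unknotted components are not disregarded here.

For ternary codes, read $v$ as $uu$ in M1–M7, (E) and (R). Read (S) as $c\leftrightarrow uuua\,u\,c\,abb$. Add the following substitution and its mirror:
$$\textbf{(T)}\qquad au\leftrightarrow u\,p\,t\,b\,\bar s .$$

**Theorem 2.** *With (T) added, both parts of Theorem 1 hold for $F_3$.*

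Like conjugation in Markov's theorem, (E) interchanges two arbitrarily long subwords. The next result shows that fixed substitutions cannot take its place. The tangle of a word is defined in §2.

**Theorem 3.** *Let $\mathcal R$ be any finite set of substitutions $w\leftrightarrow w'$ between binary words with isotopic tangles. Then there are two elements of $F$ with isotopic links whose codes are not connected by $\mathcal R$, (S) and (R).*

We do not treat the oriented subgroups, and we do not claim that the moves are independent.

### Method and credit

Our method is related to an idea of Luo and Wan [LW]. They extend a direct limit of braid groups by shifts. A Thompson element then becomes a braid times a shift, and conjugation by shifts reduces infinitely many braid generators to finitely many.

We use a similar device for tangles. Each letter of a code becomes an elementary tangle times a shift. The shift is itself a word, namely $t$, so finitely many relations can be transported to every position. No theorem of [LW] is needed.

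Deducing a monoid presentation from the presentation of the tangle category is Dynnikov's strategy for three-page links [D]; see also [KV]. The words $s$ and $\sigma$ resemble the local corrections in Jones's proof of his Alexander theorem. A different move changing the marked component appears in [Te].

## 2. Words as tangles

Draw a word from left to right along a horizontal axis, with horizontal strands above and below it.

- The letter $u$ is a cup opening to the right, with one leg just above the axis and one just below.
- The letter $a$ takes the three nearest strands above the axis. It joins the outer two by an arc passing over the middle one, which continues.
- The letter $b$ does the same below the axis.
- The letter $v$ is $uu$.

A ternary code $c$, drawn starting from no strands, gives a tangle $K(c)$ with two endpoints, the roots. Joining them gives Jones's link [J2, §3]. The link of a binary diagram is obtained by first adding a middle leaf to each caret [J2, §4]. On codes this sends $vw$ to $uw$, with $v=uu$ inside $w$. We therefore put $K(vw)=K(uw)$. Every binary move then becomes a ternary move.

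Write $\simeq$ for isotopy of tangles. We use four auxiliary pictures:

- $\kappa$ is the cap joining the two strands next to the axis;
- $X$ is the crossing of those two strands, with the one coming from above on top;
- $\downarrow$ slides the nearest upper strand below the axis, and $\uparrow$ is its inverse.

**Lemma 4.** *We have*
$$ua\simeq{\downarrow}X,\quad e\simeq\kappa u,\quad s\simeq{\downarrow}u,\quad \sigma\simeq X,\quad up\simeq{\downarrow},\quad t\simeq{\downarrow\downarrow}.$$
*The mirror statements hold with $\uparrow$ and $X^{-1}$ in place of $\downarrow$ and $X$.*

*Proof.* The first formula straightens a zigzag. In $e=uuab$, the inner cup joins the two incoming strands and passes over both legs of the outer cup. This gives the second formula. Removing a kink and a zigzag then gives
$$s=u(ua)e\simeq u{\downarrow}X\kappa u\simeq u{\downarrow}\kappa u\simeq{\downarrow}u.$$
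The mirror formulas follow by reflection in the axis. Finally $\sigma\simeq{\uparrow}ua\simeq X$, then $up\simeq{\downarrow}XX^{-1}$, and $t\simeq{\downarrow}up$. ∎

**Lemma 5.** *All the moves preserve the link, and all except (R) preserve the pointed link. If the marked component is oriented from the upper root to the lower root, then (S) reverses its orientation.*

*Proof.* We use Lemma 4 throughout. M1 and M2 are Reidemeister moves I and II. M3 and M4 follow from $up\bar s\simeq{\downarrow\uparrow}u=u$. M5 holds because $vp\simeq u{\downarrow}$ is a cup lying below the axis.

Each side of M7 consists of three arcs with the same endpoints, crossing pairwise once. The lower incoming strand is on top and the new cup is at the bottom. So M7 is Reidemeister III. For (T), we have $uptb\bar s\simeq{\downarrow}^3b{\uparrow}u\simeq au$.

For (E), note that
$$u\cdot aU\bar s\simeq({\downarrow}XU{\uparrow})\,u,\qquad u\cdot bWs\simeq({\uparrow}X^{-1}W{\downarrow})\,u .$$
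A $b$-balanced word involves no incoming strand below the axis except the nearest one. So the first bracket is a tangle on the upper strands only. Likewise the second is a tangle on the lower strands only. The two commute, which proves the claim for (E).

Take $U$ and $W$ empty in these formulas. The left side of M6 becomes four nested cups, with the second passing over both legs of the third. This is Reidemeister II.

Just before either ending in (R) there are four strands, three of them above the axis. After closing up, both endings join strand 1 to strand 2 and strand 3 to strand 4, up to kinks. The roots lie on the first arc for $ea$, and on the second arc for $saeb$.

Finally, $x_0$ has code $v\bar\sigma$, so its tangle $uX$ is an unknotted arc. Starting at the upper root, this arc meets the five ternary leaves in the order $4,1,3,5,2$. It therefore runs *upward* through the last leaf. The move (S) ties $K(c)$ into the arc at that leaf. ∎

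### Sliced diagrams

Shade a tangle diagram like a checkerboard, with the top region shaded. On a vertical line, call the shaded intervals *bands* and number them $0,1,2,\dots$ from the top. *Gap $i$* is the unshaded interval between bands $i$ and $i+1$. A generic diagram is a left-to-right product of the following pieces:

| | cup | cap | crossing of the two bounding strands |
|---|---|---|---|
| in gap $i$ | $\eta_i$ | $\mu_i$ | $\sigma_i^{\pm1}$ |
| in band $i$ | $\delta_i$ | $\varepsilon_i$ | $\tau_i^{\pm}$ |

The signs are checkerboard (Tait) signs, which are invariant under planar isotopy. We normalize them so that $X$, placed in a gap, is positive. Note that $\sigma_i$ and $\sigma_{i+1}$ involve disjoint pairs of strands.

From now on, binary words are drawn with an odd number of strands on each side of the axis. The axis then lies in a gap, say gap $i$, and the letters draw
$$v:\ \eta_i\delta_{i+1},\qquad a:\ \sigma_{i-1}\varepsilon_i,\qquad b:\ \sigma_{i+1}^{-1}\varepsilon_{i+1}.\tag{1}$$

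**Lemma 6.** *Suppose a sliced diagram has a positive even number of strands at both ends and between any two consecutive pieces. Then it is isotopic to the drawing of a binary word, with the axis starting and ending in any prescribed gaps.*

*Proof.* By Lemma 4, the words $t$ and $\bar t$ move the axis to an adjacent gap whenever there is one. With the axis in gap $i$, the words $\sigma,\bar\sigma,s,\bar s,vp$ draw $\sigma_i,\sigma_i^{-1},\delta_i,\delta_{i+1},\eta_i$ up to isotopy. For $i\ge1$, the word $t\bar\sigma\bar ta$ draws $\varepsilon_i$.

Before a piece $\mu_i$ there are at least four strands, hence at least three on one side of the axis. So $ep$ or $e\bar p$ can be drawn, and it draws $\mu_i$. Lastly, $\tau_i^\pm\simeq\eta_i\sigma_i^{\pm1}\varepsilon_i$. ∎

We use the standard presentation of tangles [FY; Tu; O, §3.1].

**Presentation theorem.** *Two sliced diagrams are planar isotopic if and only if they are related by the following operations:*

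- **(P1)** *interchanging the order of two pieces, one of which lies entirely above the other;*
- **(P2)** *cancelling a cup and a cap that form a zigzag;*
- **(P3)** *sliding a crossing from one leg of a cup or cap to the other leg.*

*Together with the Reidemeister moves, these generate isotopy of tangles.*

## 3. The substitutions and the exchange generate tangle isotopy

Let $\mathcal M$ be the monoid generated by $v,a,b$, with relations $ab=ba$, M1–M7 (including mirrors) and (E). The relations preserve $d(w)=\#v-\#a$ and also $\#v-\#b$.

**Proposition 7.** *Let $w,w'$ be binary words with $d(w)=d(w')$, drawn from the same initial strands with the axis in gap $m$. If their tangles are isotopic, then $w=w'$ in $\mathcal M$.*

To prove this, we define elements of $\mathcal M$ named after the elementary pieces and check the relations of the presentation theorem. All equalities in this section are in $\mathcal M$.

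### Step 1. The shift

By M2, $\bar\sigma=\sigma^{-1}$. Hence $s\bar p=\bar\sigma\sigma=1$ and $\bar sp=1$. The words $s$ and $\bar s$ end in $e$, so M3 and M4 give
$$zp\bar s=z=z\bar ps\qquad\text{for } z\in\{v,e,s,\bar s\}.$$
It follows that $t\bar s=s$ and $z\bar pt=zp$. Also $t\bar t=s\bar p=1$, and by symmetry $\bar tt=1$.

For $w\in\mathcal M$ and $i\in\mathbb Z$, put
$$w_i=t^{-i}\,w\,t^{\,i+d(w)} .$$
Then $(ww')_i=w_i\,w'_{i+d(w)}$. Since $d(t)=-1$, we have $t_i=1$. This notation defines $\sigma_i$, $a_i$ and $b_i$. Define also
$$\delta_i=s_i=\bar s_{i-1},\qquad \eta_i=(vp)_i=(v\bar p)_i,\qquad \mu_i=(ep)_i=(e\bar p)_i,$$
$$\varepsilon_i=\sigma_{i-1}^{-1}a_i,\qquad \varepsilon_i'=\sigma_ib_{i-1},\qquad \tau_i^\pm=\eta_i\sigma_i^{\pm1}\varepsilon_i .$$
The equalities $v=vp\bar s$, $e=ep\bar s$, $\sigma=\bar sa$ and $\bar\sigma=sb$ become
$$v_i=\eta_i\delta_{i+1},\qquad e_i=\mu_i\delta_i,\qquad \delta_ia_i=\sigma_{i-1},\qquad \delta_ib_i=\sigma_i^{-1}.\tag{2}$$

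### Step 2. Interchange across a band

The words $\sigma$ and $\bar\sigma$ are balanced in both senses. So in (E) we may replace $U$ by $\bar\sigma U$ and $W$ by $\sigma W$, obtaining
$$e\,pU\bar s\,\bar pWs=e\,\bar pWs\,pU\bar s.$$
Multiplying by $va$ on the left and by $p$ on the right gives $tUt^{-1}Wt=WtU$. At index $j$ this reads $U_{j-1}W_{j+d(U)}=W_jU_{j-1}$.

If $W$ is $a$-balanced then so is $\bar tWt$, and $(\bar tWt)_j=W_{j+1}$. Therefore
$$U_i\,W_{j+d(U)}=W_j\,U_i\qquad\text{for } i<j.\tag{3}$$

The words $\sigma^{\pm1}$, $\bar s$, $v\bar p$, $ep$, $a$ and $t\bar\sigma\bar ta$ are $b$-balanced, and their mirrors are $a$-balanced. So (3) applies to any $U_i$ and any $W_j$ in this table:

| $U_i$ | $\sigma_i^{\pm1}$ | $\delta_{i+1}$ | $\eta_i$ | $\mu_i$ | $a_i$ | $\varepsilon_i$ |
|---|---|---|---|---|---|---|
| $d(U)$ | $0$ | $1$ | $1$ | $-1$ | $-1$ | $-1$ |
| $W_j$ | $\sigma_j^{\pm1}$ | $\delta_j$ | $\eta_j$ | $\mu_j$ | $b_j$ | $\varepsilon'_{j+1}$ |

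### Step 3. Zigzags

By (3) and (2),
$$\delta_i\varepsilon_i=\sigma_{i-1}^{-1}\delta_ia_i=1,\qquad \delta_i\varepsilon'_{i+1}=\sigma_i\delta_ib_i=1 .$$
The relation $ab=ba$ says $a_ib_{i-1}=b_ia_i$. Together with (3), this gives
$$\varepsilon_i\varepsilon_i'=\sigma_{i-1}^{-1}\sigma_{i+1}a_ib_{i-1}=\sigma_{i+1}b_i\,\sigma_{i-1}^{-1}a_i=\varepsilon'_{i+1}\varepsilon_i.\tag{4}$$
Multiplying (4) on the left by $\delta_i$ shows that $\varepsilon'_i=\varepsilon_i$.

By M1, $vpe=vae=s$. Hence $\eta_i\mu_i=(vpe\bar p)_i=(s\bar p)_i=1$. The mirror computation gives $\eta_i\mu_{i+1}=(v\bar pep)_i=1$. We now have all four cases of (P2):
$$\delta_i\varepsilon_i=\delta_i\varepsilon_{i+1}=\eta_i\mu_i=\eta_i\mu_{i+1}=1.\tag{5}$$
In particular, a final factor $\delta_i$ can be cancelled from an equation.

### Step 4. The remaining interchanges

The element $\tau_i^\pm$ is a product of other pieces, and this product has the same two incoming strands as $\tau_i^\pm$. So it suffices to prove (P1) for the other pieces.

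In the table, $U_i$ lies above the midline of band $i+1$, and $W_j$ lies below the midline of band $j$. Thus (3) covers every pair of pieces with part of a band between them. If only part of a gap lies between them, then each piece is an $\eta$ or an $\varepsilon$. The pair $\varepsilon,\varepsilon$ is handled by (4).

M5 and its mirror say $\eta_ia_i=a_i\eta_{i-1}$ and $\eta_ib_{i+1}=b_i\eta_i$. Multiply these on the left by $\sigma_{i-1}^{-1}$ and $\sigma_{i+1}$ respectively, and apply (3):
$$\eta_i\varepsilon_i=\varepsilon_i\eta_{i-1},\qquad \eta_i\varepsilon_{i+2}=\varepsilon_{i+1}\eta_i.\tag{6}$$
Now $\eta_i=\delta_i\varepsilon_{i+1}\eta_i=\delta_i\eta_i\varepsilon_{i+2}$. Using (6) and then (3), we obtain the last case:
$$\eta_i\eta_{i+1}=\delta_i\eta_i\varepsilon_{i+2}\eta_{i+1}=\delta_i\eta_i\eta_{i+2}\varepsilon_{i+2}=\eta_i\,\delta_i\eta_i\varepsilon_{i+2}=\eta_i\eta_i .$$
This proves (P1).

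### Step 5. Sliding crossings

By (2), the relation M6 at index $i-1$ reads
$$\eta_{i-1}\delta_i\eta_i\,\sigma_i\sigma_{i+1}^{-1}\,\delta_{i+1}=\eta_{i-1}\delta_i\eta_i\,\delta_{i+1}.$$
Cancel $\delta_{i+1}$ and multiply on the right by $\mu_{i+2}$. By (3), this factor moves to the left, becomes $\mu_i$, and cancels $\eta_{i-1}$ by (5). Since $\sigma_i$ and $\sigma_{i+1}$ commute, we get
$$\delta_i\eta_i\sigma_i^{\pm1}=\delta_i\eta_i\sigma_{i+1}^{\pm1}.$$
This identity, (P1) and (5) give the two cup cases of (P3):
$$\delta_i\tau_{i+1}^\pm=\eta_i\sigma_i^{\pm1}\delta_i\varepsilon_{i+1}=\eta_i\sigma_i^{\pm1},$$
$$\delta_i\tau_i^\pm=\delta_i\eta_i\sigma_{i+1}^{\pm1}\varepsilon_i=\delta_i\varepsilon_i\eta_{i-1}\sigma_i^{\pm1}=\eta_{i-1}\sigma_i^{\pm1}.$$
Multiplying the last line on the right by $\varepsilon_{i+1}$, which commutes with $\tau_i^\pm$, gives $\tau_i^\pm=\eta_{i-1}\sigma_i^{\pm1}\varepsilon_{i+1}$. The two expressions for $\tau$ give the two cap cases:
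$$\tau_i^\pm\mu_i=\eta_i\mu_{i+1}\sigma_i^{\pm1}\varepsilon_i=\sigma_i^{\pm1}\varepsilon_i,\qquad \tau_{i+1}^\pm\mu_i=\eta_i\mu_i\sigma_i^{\pm1}\varepsilon_{i+1}=\sigma_i^{\pm1}\varepsilon_{i+1}.$$

For a sliced diagram $D$, let $\Psi(D)\in\mathcal M$ be the product of the elements named by its pieces. We have shown that $\Psi$ is invariant under planar isotopy.

### Step 6. Reidemeister moves

A planar isotopy can rotate the disc containing a move and put it in any standard sliced form. It therefore suffices to check one sliced picture of each shaded type of move, at every index $i$.

*Move II.* If the bigon is unshaded, the relation is $\sigma_i\sigma_i^{-1}=1$. If it is shaded, the relation is
$$\mu_i\delta_i=e_i=v_ia_{i+1}b_i=\eta_i\sigma_i\sigma_{i+1}^{-1}\varepsilon_{i+1}.$$

*Move III.* This is the star–triangle move on Tait graphs. Up to rotation there are two types, in which the star has signs $(+,+,-)$ or $(+,-,-)$. By (2), M7 and its mirror read
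$$\sigma_i^{-1}\eta_i\sigma_{i+1}^{-1}\sigma_i=\eta_i\sigma_{i+1}^{-1}\eta_{i+1}\sigma_{i+1}\sigma_i\varepsilon_{i+1},$$
$$\sigma_i\eta_i\sigma_i\sigma_{i+1}^{-1}=\eta_i\sigma_i\eta_i\sigma_{i+1}^{-1}\sigma_{i+2}^{-1}\varepsilon_{i+2}.$$
These are the two types. On each right side, the band created first is the centre of the star.

*Move I.* M1 and its mirror give $\sigma_i^{\pm1}\mu_i\delta_i=\mu_i\delta_i$, so $\sigma_i^{\pm1}\mu_i=\mu_i$. This removes both kinks with an unshaded monogon. A kink with a shaded monogon lies on the other side of the strand. It cancels against one of the former kinks by moves II and III (the Whitney trick [K]), so it can be removed too.

Thus $\Psi$ is an isotopy invariant of tangles. By (1), (2) and the definitions of $\varepsilon_i=\varepsilon_i'$, its value on the drawing of $w$ is $w_m=t^{-m}wt^{m+d(w)}$. Since $t$ is invertible, Proposition 7 follows. ∎

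## 4. Proofs of Theorems 1 and 2

Lemma 5 proves the "if" directions. For the converses we first allow unreduced codes, and then show how to avoid them.

### Pointed links in $F$

Let $c,c'$ be binary codes with isotopic pointed links. Applying (S) once if necessary, we may assume by Lemma 5 that the isotopy respects the orientations of the marked components. A tangle with two endpoints is determined by its closure together with the oriented component that was closed. Hence $K(c)\simeq K(c')$.

Regarded as a binary word, $c=vw$ is $u\cdot uw$. So it draws a cup with $K(c)$ nested inside it, and likewise for $c'$. By Proposition 7, $c=c'$ in $\mathcal M$.

Choose words $c=w^0,w^1,\dots,w^l=c'$, each obtained from the previous one by a defining relation of $\mathcal M$. Each has $\#v-\#a=\#v-\#b=1$. If $k$ exceeds all their lengths, then every word
$$(vva)^k\,w^j\,(abb)^k$$
is a code. So we can stabilize $k$ times, apply the relations as moves, and destabilize $k$ times. This connects $c$ to $c'$ without (R).

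### Links in $F$

Let $C$ and $C'$ be two components of a link $L$. Draw $L$ as a tangle $Z$ from no points to four points, followed by two unnested caps, the upper on $C$ and the lower on $C'$. By pulling all the cups to the left, we may assume that no slice of $Z$ after the first cup is empty.

By Lemma 6, $Z\simeq uw$ for a binary word $w$ that ends with three strands above the axis. Then $vw\,ea$ and $vw\,saeb$ are codes related by (R). By the proof of Lemma 5, their pointed links are $(L,C)$ and $(L,C')$. Combined with the pointed case, this connects any two codes of $L$.

### The group $F_3$

A ternary code has an odd number of letters $u$. Set the first aside, and pair the others consecutively.

Suppose some letters $a$ or $b$ lie between the two members of a pair. The last of them is followed by $u$. Just before it, the number of strands on its side of the axis is even and at least three, hence at least four. The right side of (T), or of its mirror, can therefore be drawn there, so the move applies. It removes one letter from inside the pair and inserts a binary word after the pair.

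Repeating this, we reach the image of a binary code without changing the pointed link. The result for $F$ now applies.

### Staying among reduced codes

A binary code is unreduced exactly when it contains $vv$ followed by a run of caret letters that includes both $a$ and $b$. For ternary codes, replace $vv$ by $uuu$. Call such a subword *forbidden*.

Let $\theta=\bar\sigma\sigma$. Inserting $\theta$ anywhere after the first letter of a code is a move M2. The word $\theta$ begins with $vav$, ends with a caret letter, and contains no $vv$. So an insertion creates no forbidden subword, and it destroys any forbidden subword that it interrupts.

A *padding* of $c$ is a code obtained by inserting copies of $\theta$ after letters of $c$. Any two reduced paddings of $c$ have a common further padding. They are therefore connected by M2 through reduced codes.

Now suppose $c$ and $c'$ differ by one move, counting $ab\leftrightarrow ba$ as a move. None of the fixed words displayed in the moves contains a forbidden subword. Insert $\theta$ after every letter outside these fixed words. In a substitution or an exchange, also insert $\theta$ after each fixed word. This keeps $U$ and $W$ balanced. The results are reduced paddings of $c$ and $c'$ that differ by a move of the same kind.

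Hence every chain of moves between reduced codes can be replaced by a chain of reduced codes. Reduced codes correspond to group elements, so Theorems 1 and 2 are proved. ∎

## 5. Proof of Theorem 3

Enlarge $\mathcal R$ to contain M2 and $ab\leftrightarrow ba$. Let $N$ bound the lengths of its words, and fix an odd integer $r\ge 8N+100$. We construct an integer invariant of $\mathcal R$, (S) and (R) that is not a link invariant.

### The invariant

Given a binary code, let $G$ be the free product of copies of $\mathbb Z/2$, with one generator for each component of its link. A *cut* is a vertical line just after a letter. At a cut, read the components of the upper strands from the outside towards the axis. This gives an element $P\in G$. The lower strands likewise give $Q\in G$. Write $|P|$ and $|Q|$ for their reduced lengths.

Two facts are immediate.

- Passing a letter multiplies each of $P$ and $Q$ on the right by an element of length at most $4$.
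- Each generator occurs an even number of times in $P$ and $Q$ together.

Call a cut *good* if the first $r$ letters of the reduced word $P$ and the first $r$ letters of the reduced word $Q$ are $2r$ distinct generators. By the second fact, a good cut has $|P|+|Q|\ge4r$.

Put $\chi=1$ if $|P|\ge|Q|$, and $\chi=0$ otherwise. Define $I(c)$ to be the sum of the changes in $\chi$ across all letters of $c$ that immediately follow a good cut.

### Invariance

Consider a substitution $w\leftrightarrow w'$ in $\mathcal R$. The isotopy of tangles identifies the components of the two links, and preserves $P$ and $Q$ at all cuts outside the subword and at its two ends.

If no letter of $w$ or $w'$ contributes to $I$, there is nothing to prove. Otherwise, just before a contributing letter we have $|P|+|Q|\ge4r$ and $\big||P|-|Q|\big|\le8$. So both lengths are at least $2r-4$.

Every cut of $w$ or $w'$ is within $2N$ letters of this one, going through their common left end. Since $2r-4-8N\ge r$, all these cuts have the same first $r$ letters in $P$ and in $Q$. They are therefore all good. The contributions of $w$ and of $w'$ both telescope to the difference of $\chi$ at the two ends, so they agree.

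Under (S), each cut of $c$ gains two outer strands above the axis and four below. All six lie on the marked component, so $P$ and $Q$ are unchanged. The other cuts introduced by (S), and the cuts involved in (R), have fewer than $4r$ strands and are not good. Thus $I$ is invariant.

### Two codes with the same link

By Lemma 6, there is a code $c=\lambda\rho$ whose cut after $\lambda$ has $4r$ strands, exactly $r$ of them above the axis, lying on the components
$$y_1,\dots,y_r,\ \ y_1,\dots,y_r,\ \ z_r,\dots,z_1,\ \ z_r,\dots,z_1$$
from top to bottom. Here the $y_i$ and $z_i$ are $2r$ distinct components. To build it, join equal labels by arcs on each side of the cut. Put
$$c'=\lambda\;(\bar t^{\,r}\sigma t^r)\,\sigma\,(\bar t^{\,r}\bar\sigma t^r)\,\bar\sigma\;\rho .$$
The inserted word draws the commutator of two disjoint crossings, one on strands $3r,3r+1$ and one on strands $r,r+1$. This tangle is trivial, so $c$ and $c'$ have isotopic links.

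The inserted word consists of blocks $t,\bar t,\sigma,\bar\sigma$, each of at most $12$ letters. At a cut between blocks no two adjacent labels agree, so $|P|$ and $|Q|$ are the numbers of strands above and below the axis. Hence $\chi$ can change only within a block that starts with $|P|,|Q|\ge2r-48$. Such a block lies near the middle of one of the four sweeps $\bar t^{\,r}$ or $t^r$. Throughout it, the first $r$ letters of $P$ and $Q$ are constant, because $2r-96\ge r$.

In the first sweep these cuts are good, and $\chi$ has total change $+1$. In each of the other three sweeps, at least one of the two crossings has been made and not yet undone. Then $y_1$ or $z_1$ is repeated among the first $r$ letters, and the cuts are not good. Therefore $I(c')=I(c)+1$.

Padding by M2 makes both codes reduced without changing their links or their values of $I$. This gives the required elements of $F$. ∎
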